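\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{A converse to the Khovanskii-Teissier inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Khovanskii-Teissier inequalities characterize the
intersection numbers of nef classes up to a bounded shrinking of the cone
on which they hold, and we find the amount of shrinking up to a logarithm.
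Every Lorentzian polynomial of degree $n\ge3$ in $m$ variables is the volume
polynomial of a family of ample classes on a blow-up of any given $n$-fold,
on a cone of aperture $c/(\sqrt m\log m)$, and the order $1/\sqrt m$ cannot
be exceeded. The obstruction is a new constraint on nef classes that are
close to the equality case, which we derive from the Diskant inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a projective variety of dimension $n$ over an algebraically closed
field of characteristic zero. On the nef cone of the real N\'eron-Severi space
$N^1(X)$, the \emph{volume} of a class $\alpha$ is the polynomial
$(\alpha^n)$. The basic constraints on this polynomial are the
\emph{Khovanskii-Teissier inequalities}~\cite{Tei}
\begin{equation*}
(\alpha\cdot\beta\cdot\gamma_1\cdots\gamma_{n-2})^2\ge
(\alpha^2\cdot\gamma_1\cdots\gamma_{n-2})\,
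(\beta^2\cdot\gamma_1\cdots\gamma_{n-2}),
\end{equation*}
valid for all nef classes. Boucksom, Favre and Jonsson~\cite{BFJ} used the
differentiability of the volume to show that two big and nef classes
$\alpha,\beta$ are proportional as soon as $\log(\alpha^k\cdot\beta^{n-k})$ is
affine in $k$, and their Diskant inequality makes this quantitative.
Differentiability is now known on all compact K\"ahler manifolds~\cite{Tos}.
This article is about the converse question: which systems of numbers
satisfying the Khovanskii-Teissier inequalities come from divisors?

Let $V$ be a real vector space of dimension $m\ge2$. A \emph{cone} $C\subset V$
will always be closed and convex, with nonempty interior and containing no
line. A nonzero symmetric $n$-linear form $F$ on $V$ is \emph{Lorentzian on
$C$} if it is nonnegative on $C^n$ and
\begin{equation*}
F(x,y,z_1,\dots,z_{n-2})^2\ge
F(x,x,z_1,\dots,z_{n-2})\,F(y,y,z_1,\dots,z_{n-2})
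\end{equation*}
for all $x,y,z_i\in C$. We write $F(x)$ for $F(x,\dots,x)$. For the positive
orthant one recovers the Lorentzian polynomials of Br\"and\'en and
Huh~\cite{BH}, see~\cite{BL}. We say that $F$ is \emph{realizable on $C$} if
there are a projective variety $X$ of dimension $n$ and a linear map
$\Lambda:V\to N^1(X)$ such that $\Lambda(C)$ consists of nef classes and
$F(x)=(\Lambda(x)^n)$ for all $x\in V$.

Up to taking limits, every Lorentzian polynomial is realizable on the orthant
when $m=2$~\cite{She,Huh12} or $n=2$~\cite{HHMWW}. Gurvits~\cite{Gur}
conjectured the same for $m=3$, with convex bodies in place of divisors, and
the question for nef classes was raised in~\cite{BH}. The answer is negative:
Huh~\cite{Huh22} found a Lorentzian cubic in three variables that violates the
reverse Khovanskii-Teissier inequality of~\cite{LX}.

We prove that the converse does hold, in every degree and for any number of
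variables, once the cone is shrunk by an amount that is independent of the
form. For $a$ in the interior of $C$ and $0<r\le1$, set
\begin{equation*}
\|v\|:=\inf\{t>0\mid ta\pm v\in C\},\qquad
C(a,r):=\R_+\cdot\{a+v\mid \|v\|\le r\}.
\end{equation*}
If $C$ is the orthant and $a=(1,\dots,1)$, then $C(a,r)$ is the cone over the
cube $[1-r,1+r]^m$. Our main result is

\begin{thmA}
Let $X$ be a smooth projective variety of dimension $n\ge3$. There is a
constant $c=c(X)>0$ with the following property. Let $F$ be a form of degree
$n$ that is Lorentzian on a cone $C$ of dimension $m$, let $a$ be an interior
point of $C$, and set
\begin{equation*}
r=\frac{c}{\sqrt m\,\log m}\quad\text{if $C$ is simplicial},\qquad
r=\frac{c}{m\log m}\quad\text{in general}.
\end{equation*}
Then there are a smooth blow-up $X_\pi\to X$ and a linear map
$\Lambda:V\to N^1(X_\pi)$ such that $(\Lambda(x)^n)=F(x)$ for all $x\in V$,
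and $\Lambda(x)$ is ample for all nonzero $x\in C(a,r)$.
\end{thmA}

The realization is exact, and no nondegeneracy is assumed. The theorem applies
for instance to intersection numbers on compact K\"ahler manifolds, to
intersection numbers in positive characteristic, and to the basis generating
polynomial of any matroid. A first consequence is that the Hodge index theorem
is the only local constraint on the volume near an ample class, even within a
fixed birational class.

\begin{corB}
Let $X$ be as above, let $F$ be a form of degree $n$ on $V$, and let $a\in V$.
The following are equivalent:
\begin{itemize}
\item[(i)] there are a smooth blow-up $X_\pi$ and an injective linear map
$\Lambda:V\to N^1(X_\pi)$ with $\Lambda(a)$ ample and $\vol\circ\Lambda=F$
near $a$;
\item[(ii)] $F(a)>0$, and the Hessian of $F$ at $a$ has signature $(1,m-1)$.
\end{itemize}
\end{corB}

The construction can be made toric. It then gives a converse to the
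Alexandrov-Fenchel inequalities.

\begin{corC}
For $n\ge3$ and $m\ge2$ there is $r=r(n,m)>0$ such that, for all $(F,C,a)$ as
in Theorem~A, there are polytopes $K(x)\subset\R^n$, $x\in C(a,r)$, depending
linearly on $x$ for Minkowski addition, such that $K(x)$ has volume $F(x)$.
\end{corC}

This may be compared with van Handel's disproof~\cite{vH} of the higher order
Alexandrov-Fenchel inequalities proposed by Fedotov. We next show that both
exponents in Theorem~A are optimal, whatever the variety.

\begin{thmD}
For every $n\ge3$ there is a constant $A_n$ such that the following holds for
all $m\ge2$.
\begin{itemize}
\item[(i)] There is a triple $(F,C,a)$ as in Theorem~A such that $F$ is not
realizable on $C(a,r)$ for any $r\ge A_n/m$.
\item[(ii)] There is such a triple, with $C$ simplicial, for which $F$ is not
realizable on $C(a,r)$ for any $r\ge A_n/\sqrt m$.
\end{itemize}
\end{thmD}

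The extremal forms lie arbitrarily close to the equality case of the
Khovanskii-Teissier inequalities. In that regime we can determine the right
cone for each individual form of the following shape. Let $W$ be a Euclidean
space of dimension $m-1$, let $Q\ge0$ be a quadratic form on $W$, and let $T$
be a symmetric trilinear form. For $w>0$, define a form on $\R\times W$ by
\begin{equation*}
F_w(\ell,\tau):=\ell^n-w\left(\tbinom n2\ell^{n-2}Q(\tau)
+\tbinom n3\ell^{n-3}T(\tau)\right).
\end{equation*}
Let $r(Q,T)\in[0,\infty]$ be the supremum of all $r>0$ such that $F_w$ is
realizable on the cone $\{|\tau|\le r\ell\}$ for arbitrarily small values of
$w$. Let $\kappa(Q,T)\in[0,\infty]$ be the infimum of all $\kappa$ for which
there are finitely many linear forms $\varphi_k,\psi_k$ with
\begin{equation*}
T(x,y,y)=\sum_k\varphi_k(x)\psi_k(y)^2,\qquad
|\varphi_k|\le\kappa,\qquad \sum_k\psi_k^2\le Q.
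\end{equation*}

\begin{thmE}
For every $n\ge3$ there is $c_n>0$ such that
\begin{equation*}
\frac{c_n}{\kappa(Q,T)\log m}\le r(Q,T)\le\frac1{\kappa(Q,T)}.
\end{equation*}
\end{thmE}

We do not know whether the logarithms can be removed. We also do not describe
the forms that are realizable on the whole of a given cone. Finally,
Theorem~D is a statement about realizable forms, and our proof of~(ii) does
not cover their limits.

\medskip
Let us describe the proofs. Blowing up a point subtracts the $n$-th power of a
linear form from the volume polynomial. Thus Theorem~A is close to a moment
problem: we look for a measure on $V^*$ with bounded support, whose second
moment is the Hodge index form $Q$ of $F$, and whose higher moments are the
higher Taylor coefficients of $F$. Moments of a positive measure satisfy many
inequalities. We get rid of them by blowing up, in addition, linear subspaces
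of the exceptional divisors, which allows us to choose the degree and the sign
of the contribution of each atom. The real difficulty is that $Q$ may have
eigenvalues of very different sizes, while the support must be bounded
uniformly. We overcome it by duality and a dyadic decomposition.

For the upper bound in Theorem~E, the Diskant inequality provides an effective
divisor of small degree that dominates all the classes under consideration. We
split each class into a combination $\Delta$ of the components of this divisor
and a remainder. The Hodge index theorem on the components shows that the
remainder does not contribute to the cubic term. On the other hand,
$-\Delta^2$ is almost an effective cycle whose coefficients are squares of
linear forms, and nef classes are nonnegative on such a cycle.

\medskip
The article is organized as follows. Section~\ref{sec:lor} extracts from the
Khovanskii-Teissier inequalities a decomposition of the Taylor coefficients of
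a Lorentzian form. Section~\ref{sec:pow} turns this decomposition into a sum of
powers. The blow-ups are constructed in Section~\ref{sec:con}, which contains
the proofs of Theorem~A and of its corollaries. Theorem~E is proved in
Section~\ref{sec:near}, and Theorem~D in Section~\ref{sec:sharp}.

\section{Lorentzian forms}\label{sec:lor}

\subsection{Frames}
Fix a cone $C\subset V$ and an interior point $a$. When a space carries a
Euclidean norm $|\cdot|$, we use the same notation for the dual norm.

\begin{defi}
A \emph{frame of size $\kappa$} for $(C,a)$ consists of a Euclidean norm
$|\cdot|\le\|\cdot\|$ on $V$, finitely many vectors $z_i\in C$, and linear
forms $\varphi_i$ with $|\varphi_i|\le\kappa$, such that
\begin{equation*}
a=\sum_i z_i\qquad\text{and}\qquad
x=\sum_i\varphi_i(x)z_i\quad\text{for all }x\in V.
\end{equation*}
\end{defi}

\begin{lem}\label{lem:frame}
There is a frame of size $m$. If $C$ is simplicial, there is a frame of size
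$\sqrt m$.
\end{lem}

\begin{proof}
In the simplicial case we may assume that $C=\R_+^m$ and $a=(1,\dots,1)$. Take
the standard basis, the coordinate functions, and
$|x|^2=\frac1m\sum x_i^2$.

In general, let $|\cdot|$ be the norm defined by the ellipsoid of least volume
containing the unit ball of $\|\cdot\|$. By John's theorem~\cite{John} there
are vectors $x_i$ with $|x_i|=\|x_i\|=1$ and numbers $c_i>0$ with
$\sum c_i=m$, such that $x=\sum c_i\langle x_i,x\rangle x_i$ for all $x$. Take
$z_i^\pm=\frac{c_i}{2m}(a\pm x_i)$ and
$\varphi_i^\pm=\pm m\langle x_i,\cdot\rangle$.
\end{proof}

\subsection{Taylor coefficients}
Let $F$ be Lorentzian on $C$. Since $a$ is interior and $F\ne0$, we have
$F(a)>0$, and we normalize $F(a)=1$. Set $\ell(x):=F(x,a,\dots,a)$ and
$W:=\ker\ell$. Writing $x=\ell a+\tau$ with $\tau\in W$, we get
\begin{equation}\label{eq:taylor}
F(x)=\ell^n-\tbinom n2\ell^{n-2}Q(\tau)
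+\sum_{j=3}^n\tbinom nj\ell^{n-j}T_j(\tau).
\end{equation}
Here $Q(\tau)=-F(\tau,\tau,a,\dots,a)$, and $T_j$ is the restriction to $W$ of
the $j$-linear form obtained by setting $n-j$ arguments of $F$ equal to $a$.

\begin{defi}\label{def:dom}
Let $W$ be a Euclidean space, $Q\ge0$ a quadratic form on $W$, and
$3\le j\le n$. A symmetric $j$-linear form $T$ is \emph{$\kappa$-dominated by
$Q$} if it is a finite sum
\begin{equation}\label{eq:dom}
T=\sum_s\varphi_{s,1}\otimes\dots\otimes\varphi_{s,j-2}
\otimes\psi_s\otimes\psi_s,
\end{equation}
where the linear forms satisfy $|\varphi_{s,k}|\le\kappa$ and
$\sum_s\psi_s^2\le2^nQ$.
\end{defi}

The next result is the only place where the proof of Theorem~A uses the
Khovanskii-Teissier inequalities. Its proof is in the spirit of the
local-to-global arguments of~\cite{ALOV}.

\begin{prop}\label{prop:dom}
Given a frame of size $\kappa$, equip $W$ with the induced Euclidean norm. Then
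$Q\ge0$, $\tr Q\le\kappa^2$, and every $T_j$ is $\kappa$-dominated by $Q$.
\end{prop}

\begin{proof}
For a sequence $I=(i_1,\dots,i_k)$ of length $0\le k\le n-2$, set
\begin{equation*}
F_I(x,y):=F(x,y,z_{i_1},\dots,z_{i_k},a,\dots,a),\qquad p_I:=F_I(a,a).
\end{equation*}
If $p_I=0$, then $F_I=0$, because $F_I$ is nonnegative on $C\times C$ and $a$
is interior; such sequences can be omitted. Otherwise set
\begin{equation*}
M_I(x):=F_I(a,x)^2/p_I,\qquad Q_I(x):=M_I(x)-F_I(x,x).
\end{equation*}
The quadratic form $Q_I$ is nonnegative on $C$ and invariant under translation
by multiples of $a$. It is therefore nonnegative on $V$. On $W$ we have
$Q_\emptyset=Q$. Since $F_I(z_i,z_{i'})\ge0$, we also have, for all real
numbers $c_i$,
\begin{equation}\label{eq:schur}
-F_I\Big(\sum c_iz_i,\sum c_iz_i\Big)
\le\sum_{i,i'}\frac{c_i^2+c_{i'}^2}2F_I(z_i,z_{i'})
=\sum_ic_i^2F_I(z_i,a).
\end{equation}
In particular $Q\le\sum_i\ell(z_i)\varphi_i^2$ on $W$, so that
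$\tr Q\le\kappa^2$.

We claim that, for $k\le n-3$,
\begin{equation}\label{eq:link}
\sum_iM_{Ii}\le M_I+Q_I.
\end{equation}
Write $x=ta+y$ with $F_I(a,y)=0$, and set $c_i:=F_I(z_i,y)/p_{Ii}$ and
$S:=\sum c_i^2p_{Ii}$. As $\sum c_ip_{Ii}=0$, we have
\begin{equation*}
\sum_iM_{Ii}(x)=\sum_i(t+c_i)^2p_{Ii}=M_I(x)+S.
\end{equation*}
The vector $v:=\sum c_iz_i$ satisfies $F_I(a,v)=0$, so $Q_I(v)\le S$
by~\eqref{eq:schur}. The Cauchy-Schwarz inequality for $Q_I$ now gives
$S=F_I(v,y)\le(S\,Q_I(y))^{1/2}$. Thus $S\le Q_I(y)=Q_I(x)$, which
proves~\eqref{eq:link}.

Since $\sum_iF_{Ii}=F_I$, inequality~\eqref{eq:link} says that
$\sum_iQ_{Ii}\le2Q_I$. Hence $\sum_{|I|=k}Q_I\le2^kQ$ on $W$. As
$\sum_{|I|=k}(M_I-Q_I)=-Q$ on $W$, we obtain
\begin{equation*}
\sum_{|I|=k}(M_I+Q_I)\le2^{k+1}Q\quad\text{on }W.
\end{equation*}
Finally, take $k=j-2$ and expand the first $k$ arguments of $T_j$ in the frame:
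\begin{equation*}
T_j=\sum_{|I|=k}\varphi_{i_1}\otimes\dots\otimes\varphi_{i_k}\otimes(M_I-Q_I).
\end{equation*}
Writing $M_I$ and $Q_I$ as sums of squares, and absorbing the signs in the
first factor, gives~\eqref{eq:dom}.
\end{proof}

\section{Sums of powers}\label{sec:pow}

In~\eqref{eq:dom}, only two of the $j$ factors are controlled by $Q$. We need a
decomposition in which all the factors are equal, and hence are controlled both
by $Q$ and by the Euclidean norm. In this section $W$ is a Euclidean space of
dimension $m-1$, and $C_n$ denotes various constants depending only on $n$.

\begin{prop}\label{prop:pow}
There is a constant $B_n$ with the following property. Let $F$ be a form on
$\R\times W$ given by~\eqref{eq:taylor}, where $Q\ge0$ and every $T_j$ is
$\kappa$-dominated by $Q$, with $\kappa>0$. Then for every
$R\ge B_n\kappa\log m$ one can write
\begin{equation}\label{eq:atoms}
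F=\ell^n-\sum_{k=1}^Nw_k\left(\tbinom n2\ell^{n-2}\lambda_k^2
+\theta_k\tbinom n{j_k}\ell^{n-j_k}\lambda_k^{j_k}\right),
\end{equation}
with $w_k>0$, $\theta_k=\pm1$, $3\le j_k\le n$, and $\lambda_k\in W^*$ of norm
$R$. Moreover $\sum w_k=\tr Q/R^2$, and $N$ is bounded in terms of $n$ and $m$.
\end{prop}

\subsection{The dual estimate}
If $P$ is a symmetric $j$-linear form on $W^*$ and $T\in(W^*)^{\otimes j}$, we
write $\langle P,T\rangle$ for the natural pairing, so that
$\langle P,\lambda^j\rangle=P(\lambda)$. The dyadic decomposition in the next
proof is the one familiar from the Rademacher-Menshov theorem.

\begin{lem}\label{lem:dual}
Let $3\le j\le n$ and $b:=j-2$. Let $P$ be a form of degree $j$ and $B$ a
quadratic form on $W^*$, such that $|P(\lambda)|\le|\lambda|^bB(\lambda)$ for
all $\lambda$. If the $j$-linear form $T$ is $\kappa$-dominated by $Q$, then
\begin{equation*}
|\langle P,T\rangle|\le C_n\,\kappa^b\log m\,\langle B,Q\rangle.
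\end{equation*}
\end{lem}

\begin{proof}
By continuity we may assume that $B$ is positive definite. Choose an
orthonormal basis of $W^*$ that diagonalizes $B$, ordered by increasing
eigenvalues. For a set $S$ of indices, let $\Pi_S$ be the corresponding
coordinate projection. It decreases both $|\cdot|$ and $B$.

Suppose that, for some $q>0$, we have $B(\lambda_k)\le q|\lambda_k|^2$ for
$k\le b$, and $B(\lambda_k)\ge q|\lambda_k|^2$ for $k=b+1,b+2$. Then
\begin{equation}\label{eq:polar}
|P(\lambda_1,\dots,\lambda_j)|\le
C_n|\lambda_1|\cdots|\lambda_b|\,
B(\lambda_{b+1})^{1/2}B(\lambda_{b+2})^{1/2}.
\end{equation}
Indeed, we may rescale so that $|\lambda_k|=1$ for $k\le b$ and
$B(\lambda_k)=q$ for $k>b$. Then $|\lambda_k|\le1$ and $B(\lambda_k)\le q$ for
all $k$, and the polarization formula bounds the left-hand side by $C_nq$.

Now write $\langle P,T\rangle=\sum_IP_IT_I$, where $I$ runs over $j$-tuples of
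indices. Let $u\le v$ be the $b$-th and $(b+1)$-th smallest entries of $I$. If
$u<v$, there is a unique dyadic interval of integers $J$ such that $u$ lies in
its left half $J^-$ and $v$ lies in its right half $J^+$. If $u=v$, set
$J=J^-=J^+=\{u\}$.

The set of tuples attached to a given $J$ is a disjoint union of at most $C_n$
product sets. After a permutation of the factors, each of them has the form
$S=S_1\times\dots\times S_j$ with
\begin{gather*}
S_1=J^-,\qquad S_2,\dots,S_b\subset\{i\le\max J^-\},\\
S_{b+1}=J^+,\qquad S_{b+2}\subset\{i\ge\min J^+\}.
\end{gather*}
To see this, record for each entry of $I$ whether it lies before $J$, in $J^-$,
in $J^+$, or after $J$; these data determine whether $I$ is attached to $J$.
The permutation does not change $\sum_{I\in S}P_IT_I$, since $P$ and $T$ are
symmetric. By~\eqref{eq:dom}, this sum equals
\begin{equation*}
\sum_sP\left(\Pi_{S_1}\varphi_{s,1},\dots,\Pi_{S_b}\varphi_{s,b},
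\Pi_{S_{b+1}}\psi_s,\Pi_{S_{b+2}}\psi_s\right).
\end{equation*}
By~\eqref{eq:polar}, its absolute value is at most
\begin{equation*}
C_n\kappa^{b-1}\sum_s|\Pi_J\varphi_{s,1}|\,
B(\Pi_J\psi_s)^{1/2}B(\psi_s)^{1/2}.
\end{equation*}
The intervals $J$ of a given length are disjoint. By the Cauchy-Schwarz
inequality, their total contribution is at most
$C_n\kappa^b\sum_sB(\psi_s)\le C_n\kappa^b\langle B,Q\rangle$. There are at
most $1+\lceil\log_2m\rceil$ possible lengths.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pow}}
Fix $j$, and let $\mathcal K$ be the convex cone generated by the pairs
$(\pm\lambda^j,\lambda^2)$ with $|\lambda|=R$. These pairs form a compact set
on which the trace of the second component equals $R^2$, so $\mathcal K$ is
closed. Its dual cone consists of the pairs $(P,B)$ such that
$|P(\lambda)|\le(|\lambda|/R)^{j-2}B(\lambda)$ for all $\lambda$. For such a
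pair, Lemma~\ref{lem:dual} gives
\begin{equation*}
|\langle P,T_j\rangle|\le C_n(\kappa/R)^{j-2}\log m\,\langle B,Q\rangle
\le\frac{\langle B,Q\rangle}{n-2}
\end{equation*}
provided that $B_n$ is large enough. By the bipolar theorem,
$(-T_j,Q/(n-2))$ belongs to $\mathcal K$. By Carath\'eodory's theorem, it is a
positive combination of a bounded number of generators. Summing over
$j=3,\dots,n$ gives~\eqref{eq:atoms}, with $\sum w_k\lambda_k^2=Q$. Taking
traces gives the value of $\sum w_k$. \qed

\section{Construction of ample classes}\label{sec:con}

\subsection{Local models}
An \emph{elementary blow-up} at a point $p$ of a smooth $n$-fold is the blow-up
of $p$, possibly followed by the blow-up of a linear subspace of the
exceptional divisor $\PP^{n-1}$. We denote by $E_p$ the total transform of the
first exceptional divisor. Its support is the whole fiber over $p$.

A \emph{block} consists of finitely many elementary blow-ups at distinct
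points, together with two exceptional $\R$-divisors $A$ and $D$, such that $A$
is relatively ample. Its \emph{type} is the vector
\begin{equation*}
g=(g_0,\dots,g_n),\qquad g_j:=-(A^{n-j}\cdot D^j).
\end{equation*}
A block can be copied at any other distinct points of any smooth $n$-fold, and
the copy has the same type.

\begin{lem}\label{lem:block}
Every $g\in\R^{n+1}$ with $g_0>0$ and $g_0g_2>g_1^2$ is the type of a block.
\end{lem}

\begin{proof}
Taking disjoint unions and rescaling $(A,D)$ shows that the set $\mathcal G$ of
all types is stable under sums and positive multiples. The blow-up of a point,
with $A=-E_p$ and $D=-tE_p$, has type $(1,t,\dots,t^n)$.

We first check that $g_j$ takes both signs on $\mathcal G$ for $3\le j\le n$.
It remains only to find a negative value when $j\ge4$ is even. Blow up $p$, and
then a linear subspace $Y$ of codimension $j-2$ in $\PP^{n-1}$. Let $D$ be the
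second exceptional divisor. The normal bundle of $Y$ is
$\mathcal O(1)^{j-2}\oplus\mathcal O(-1)$, which has degree $j-3$, and
$\dim Y=n-j+1$. The formula for Segre classes
in~\cite[Corollary~4.2.2]{Ful} gives
\begin{equation*}
((-E_p)^{n-j}\cdot D^j)=(-1)^j(j-3)>0.
\end{equation*}
For small $\ep>0$, the divisor $A=-E_p-\ep D$ is relatively ample and $g_j<0$.

Let $\phi(g)=\sum\phi_jg_j$ be a nonzero linear form that is nonnegative on
$\mathcal G$, and let $j$ be the largest index with $\phi_j\ne0$. Replacing $D$
by $sD$ and letting $s\to+\infty$, we see that $\phi_jg_j\ge0$ on $\mathcal G$.
Hence $j\le2$. Since $\phi_0+\phi_1t+\phi_2t^2\ge0$ for all $t$, the form
$\phi$ is nonnegative on the open set in the statement. This open set thus lies
in the closure of the convex set $\mathcal G$, and so it lies in $\mathcal G$.
\end{proof}

For each $3\le j\le n$ and $\theta=\pm1$, we fix once and for all a block such
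that
\begin{equation}\label{eq:block}
-((\ell A+tD)^n)=\ell^n+\tbinom n2\ell^{n-2}t^2
+\theta\tbinom nj\ell^{n-j}t^j.
\end{equation}
There are finitely many of them, so there are constants $t_0,K>0$, depending
only on $n$, with the following properties. Each of these blocks involves at
most $K$ points. For $|t|\le t_0$, the divisor $A+tD$ is relatively ample, and
$A+tD+K\sum_pE_p$ is effective.

\subsection{Placing the blocks}
We need the following standard bound for multipoint Seshadri constants.

\begin{lem}\label{lem:grid}
Let $X$ be a smooth projective $n$-fold. There are an ample class
$\alpha\in N^1(X)$ with $(\alpha^n)=1$ and a constant $\ep_0>0$ such that, for
every $M\ge1$, one can find $M$ distinct points $p_i$ with
\begin{equation*}
(\alpha\cdot\Gamma)\ge\ep_0M^{-1/n}\sum_i\mult_{p_i}\Gamma
\end{equation*}
for every curve $\Gamma\subset X$.
\end{lem}

\begin{proof}
Let $f:X\to\PP^n$ be a finite surjective morphism, and take $\alpha$
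proportional to $f^*\mathcal O(1)$. Set $e=\lceil M^{1/n}\rceil$. A grid of
$e^n$ points in an affine chart is cut out, as a subscheme of $\PP^n$, by $n$
forms of degree $e$. Move the grid so that $f$ is \'etale over it. Its preimage
is then reduced and is cut out by sections of $f^*\mathcal O(e)$. Hence
$(f^*\mathcal O(e)\cdot\Gamma)$ is at least the sum of the multiplicities of
$\Gamma$ at the points of this preimage. Keep $M$ of these points.
\end{proof}

\begin{prop}\label{prop:real}
For every smooth projective $n$-fold $X$ there is $\delta_0>0$ with the
following property. Let $F$ be given by~\eqref{eq:atoms}, with
$\sum w_k\le\delta_0$. Then there are a smooth blow-up $X_\pi$ and a linear map
$\Lambda:\R\times W\to N^1(X_\pi)$ such that $(\Lambda(x)^n)=F(x)$, and
$\Lambda(\ell,\tau)$ is ample whenever $\ell>0$ and
$\max_k|\lambda_k(\tau)|\le t_0\ell$. If $X$ is toric with at least $KN$ fixed
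points, the blow-up can be chosen toric.
\end{prop}

\begin{proof}
Let $\eta>0$ be small, and split the $k$-th term of~\eqref{eq:atoms} into
$\lceil w_k/\eta\rceil$ equal terms. We may thus assume that $w_k\le\eta$ for
all $k$, and that $N\le2\delta_0/\eta$. For each $k$, take a copy $(A_k,D_k)$
of the block attached to $(j_k,\theta_k)$. These blocks involve
$M\le2K\delta_0/\eta$ points in all, which we choose by Lemma~\ref{lem:grid}.
If $\delta_0$ is small enough in terms of $\ep_0$, $K$ and $n$, then
\begin{equation}\label{eq:sesh}
(\alpha\cdot\Gamma)\ge2K\eta^{1/n}\sum_i\mult_{p_i}\Gamma
\end{equation}
for all curves $\Gamma$. Let $\pi$ be the resulting blow-up. Set
$\delta:=\sum w_k$ and
\begin{equation*}
\Lambda(\ell,\tau):=(1+\delta)^{1/n}\ell\,\pi^*\alpha
+\sum_kw_k^{1/n}\left(\ell A_k+\lambda_k(\tau)D_k\right).
\end{equation*}
The blocks are disjoint and lie over points, so all mixed products vanish. Thus
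$(\Lambda(x)^n)=F(x)$ by~\eqref{eq:block}.

To prove ampleness we may take $\ell=1$. Let $G$ be the exceptional part of
$\Lambda(1,\tau)$. It is relatively ample, and $G+K\eta^{1/n}\sum E_{p_i}$ is
effective and exceptional. By~\eqref{eq:sesh}, the class $\pi^*\alpha+2G$ is
nonnegative on every curve that is not contracted by $\pi$. It is therefore
nef. Since $\pi^*\alpha+sG$ is ample for small $s>0$, the class
$\pi^*\alpha+G$ is ample, and so is $\Lambda(1,\tau)$.

In the toric case we do not split the terms. We place the blocks at fixed
points, and use coordinate subspaces as centers. There are finitely many fixed
points, so~\eqref{eq:sesh} holds with $\eta=\delta_0$ once $\delta_0$ is small
enough in terms of $X$. The rest of the proof is unchanged.
\end{proof}

\subsection{Proof of Theorem A and its corollaries}

\begin{proof}[Proof of Theorem~A]
After rescaling we may assume that $F(a)=1$. Choose a frame by
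Lemma~\ref{lem:frame}, of size $\kappa=\sqrt m$ or $\kappa=m$. Set
$R=B\kappa\log m$, where $B\ge B_n$ is a large constant depending only on $X$.
Propositions~\ref{prop:dom} and~\ref{prop:pow} give a
decomposition~\eqref{eq:atoms} with $\sum w_k\le\kappa^2/R^2\le\delta_0$. Let
$\Lambda$ be given by Proposition~\ref{prop:real}.

Set $r=t_0/(4R)$; we may assume that $r\le1/2$. If $x=a+v$ with $\|v\|\le r$,
then $|\ell(v)|\le r$. Hence $\ell(x)\ge1/2$, and $\tau=v-\ell(v)a$ satisfies
$|\tau|\le\|\tau\|\le2r$. It follows that
$|\lambda_k(\tau)|\le2rR\le t_0\ell(x)$, so $\Lambda(x)$ is ample.
\end{proof}

\begin{proof}[Proof of Corollary~B]
The Hodge index theorem shows that (i) implies (ii). Assume (ii). For
$z_1,\dots,z_{n-2}$ near $a$, the form $F(\cdot,\cdot,z_1,\dots,z_{n-2})$ has
signature $(1,m-1)$ and is positive near $(a,a)$. Hence $F$ is Lorentzian on a
small cone around $a$, and Theorem~A applies. The map $\Lambda$ is injective
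because the Hessian of $F$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Corollary~C]
The number $N$ in Proposition~\ref{prop:pow} is bounded by some $N_0(n,m)$. Fix
a smooth projective toric $n$-fold with at least $KN_0$ fixed points, and repeat
the proof of Theorem~A with the toric case of Proposition~\ref{prop:real}. Lift
$\Lambda$ linearly to invariant $\R$-divisors. On the nef cone, the polytope of
such a divisor depends linearly on the divisor, and its volume is the top
self-intersection divided by $n!$. It remains to dilate by $(n!)^{1/n}$.
\end{proof}

\section{Almost proportional classes}\label{sec:near}

\subsection{The cubic term}
We now work on an arbitrary variety. The next result says that classes which
are small for the pseudo-effective order behave, to third order, like divisors
supported in the fibers of a blow-up. Let $e_1,\dots,e_d$ be the standard basis
of $\R^d$.

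\begin{theo}\label{thm:cubic}
For all $d\ge1$ and $r,\eta>0$ there is $\rho>0$ with the following property.
Let $X$ be a smooth projective variety of dimension $n\ge3$, let $\alpha$ be an
ample class with $(\alpha^n)=1$, and let $\sigma:\R^d\to N^1(X)$ be a linear map
with $(\alpha^{n-1}\cdot\sigma(t))=0$ for all $t$. Assume that
\begin{itemize}
\item[(a)] $\alpha+\sigma(t)$ is nef for $|t|\le r$;
\item[(b)] $\rho\alpha\pm\sigma(e_i)$ is big for all $i$.
\end{itemize}
Set $q(t):=-(\alpha^{n-2}\cdot\sigma(t)^2)$. Then there are finitely many linear
forms $\varphi_k,\psi_k$ on $\R^d$ such that $|\varphi_k|\le1/r$ and, for all
$s,t\in\R^d$,
\begin{gather*}
\sum_k\psi_k(t)^2\le q(t)+\eta(\tr q)|t|^2,\\
\Big|(\alpha^{n-3}\cdot\sigma(s)\cdot\sigma(t)^2)
-\sum_k\varphi_k(s)\psi_k(t)^2\Big|\le\eta(\tr q)|s||t|^2.
\end{gather*}
\end{theo}

\begin{proof}
We write $(xyz)$ for $(\alpha^{n-3}\cdot x\cdot y\cdot z)$. By the Hodge index
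theorem, $\|x\|_H^2:=-(\alpha xx)$ is a Euclidean norm on
$H:=\{x\in N^1(X)\mid(\alpha\alpha x)=0\}$, and $q(t)=\|\sigma(t)\|_H^2$.

\smallskip
\emph{Step 1: an effective divisor.} By (b) there are effective $\R$-divisors
$D_i^\pm\equiv\rho\alpha\pm\sigma(e_i)$. Write their sum as
\begin{equation*}
Z=\sum_Ez_EE\equiv\ep\alpha,\qquad\ep:=2d\rho,
\end{equation*}
where the $E$ are distinct prime divisors and $z_E>0$. We may assume that
$\ep<1$. Set
\begin{equation*}
\mu_E:=(E\alpha\alpha),\qquad l_E(x):=\frac{(E\alpha x)}{\mu_E},\qquad
P_E(x):=\mu_El_E(x)^2-(Exx).
\end{equation*}
The quadratic form $P_E$ is nonnegative, by the Hodge index theorem on $E$, and
it vanishes at $\alpha$. Give the families $c=(c_E)$ the Euclidean norm
$\|c\|_Z^2:=\sum z_E\mu_Ec_E^2$, and define $L$ on $H$ by $Lx:=(l_E(x))_E$.
Then
\begin{equation}\label{eq:sumP}
\sum_Ez_E\mu_E=\ep,\qquad
\sum_Ez_EP_E(x)=\|Lx\|_Z^2+\ep\|x\|_H^2\quad(x\in H).
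\end{equation}
The adjoint of $L$ is given by
\begin{equation*}
L^*c=h\alpha-\Delta,\qquad\text{where}\quad
\Delta:=\sum_Ez_Ec_EE,\quad h:=(\alpha\alpha\Delta).
\end{equation*}
Note that $h^2\le\ep\|c\|_Z^2$ by the Cauchy-Schwarz inequality.

\smallskip
\emph{Step 2: splitting the classes.} Set $S:=L^*L$. For $\delta>0$ and
$\sigma=\sigma(t)$, define
\begin{equation*}
c:=L(S+\delta)^{-1}\sigma,\qquad
\gamma:=\delta(S+\delta)^{-1}\sigma,\qquad
\beta:=\delta\|c\|_Z^2.
\end{equation*}
Thus $c$, $\gamma$, $\Delta$ and $h$ are linear in $t$, and $\beta$ is a
nonnegative quadratic form in $t$. We have
\begin{equation}\label{eq:split}
\sigma=\gamma+h\alpha-\Delta,\qquad L\gamma=\delta c.
\end{equation}
By the spectral theorem, each of $\|\gamma\|_H^2$, $\|L^*c\|_H^2$ and $\beta$ is
at most $q$. Moreover $\int_0^\infty\beta\,d\delta/\delta\le q$, since
$\int_0^\infty u(u+\delta)^{-2}d\delta\le1$ for all $u\ge0$. We can therefore
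fix $\delta\in[\ep,1]$, independent of $t$, such that
\begin{equation}\label{eq:beta}
\tr\beta\le\frac{\tr q}{\log(1/\ep)}.
\end{equation}
As $\ep\le\delta$, we have $h^2\le\ep\|c\|_Z^2\le\beta$.

\smallskip
\emph{Step 3: the remainder.} Let $\xi=\sigma(e_i)$. We claim that
\begin{equation}\label{eq:error}
|(\xi\sigma\sigma)-(\xi\Delta\Delta)|\le C_r\big(\sqrt{\beta q}+\rho q\big),
\end{equation}
with $C_r$ depending only on $r$. Since $(\xi\alpha\alpha)=0$,
\eqref{eq:split} gives
\begin{equation*}
(\xi\sigma\sigma)-(\xi\Delta\Delta)
=(\xi\gamma\gamma)-2(\xi\Delta\gamma)+2h(\xi\alpha\sigma).
\end{equation*}

For the first term, we use $P_E\ge0$ and $0\le D_i^\pm\le Z$ to get
\begin{equation*}
\pm(\xi\gamma\gamma)=(D_i^\pm\gamma\gamma)+\rho\|\gamma\|_H^2
\le\|L\gamma\|_Z^2+\rho q\le\beta+\rho q.
\end{equation*}

For the second term, note that $\alpha\pm r\xi$ is nef. Hence
$|l_E(\xi)|\le1/r$, and
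\begin{equation*}
r^2P_E(\xi)=P_E(\alpha+r\xi)\le\mu_El_E(\alpha+r\xi)^2\le4\mu_E.
\end{equation*}
We have $(E\xi\gamma)=\mu_El_E(\xi)l_E(\gamma)-P_E(\xi,\gamma)$. The
Cauchy-Schwarz inequality and~\eqref{eq:sumP} therefore give
\begin{equation*}
|(\xi\Delta\gamma)|\le\frac{\|c\|_Z}r
\left(\|L\gamma\|_Z+2\big(\|L\gamma\|_Z^2+\ep q\big)^{1/2}\right)
\le\frac{3\beta+2\sqrt{\beta q}}r.
\end{equation*}

For the third term, the nefness of $\alpha+r\xi$ gives
$1-r^2\|\xi\|_H^2\ge0$, so that $|h(\xi\alpha\sigma)|\le\sqrt{\beta q}/r$.
Since $\beta\le q$, this proves~\eqref{eq:error}.

\smallskip
\emph{Step 4: the main term.} As in the proof of Zariski's lemma, we use the
identity
\begin{equation*}
\Delta^2=\sum_Ez_Ec_E^2\,E\cdot Z
-\sum_{\{E,E'\}}z_Ez_{E'}(c_E-c_{E'})^2\,E\cdot E',
\end{equation*}
where the second sum is over unordered pairs of distinct components that meet.
For such a pair, $E\cdot E'$ is a nonzero effective cycle. Since
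$Z\equiv\ep\alpha$, we obtain
$(\sigma(s)\Delta\Delta)=\sum_k\varphi_k(s)\psi_k(t)^2$, where $k$ runs over the
components and the pairs, and
\begin{align*}
\varphi_E(s)&=l_E(\sigma(s)),&
\psi_E^2&=\ep z_E\mu_Ec_E^2,\\
\varphi_{E,E'}(s)&=-\frac{(\sigma(s)EE')}{(\alpha EE')},&
\psi_{E,E'}^2&=z_Ez_{E'}(\alpha EE')(c_E-c_{E'})^2.
\end{align*}
Assumption (a) gives $|\varphi_k|\le1/r$. Intersecting the same identity with
$\alpha^{n-2}$, and using $-(\alpha\Delta\Delta)=\|L^*c\|_H^2-h^2$, we find
\begin{equation*}
\sum_k\psi_k^2=2\ep\|c\|_Z^2-(\alpha\Delta\Delta)\le2\beta+q.
\end{equation*}
Finally, $\beta(t)\le(\tr\beta)|t|^2$ and $q(t)\le(\tr q)|t|^2$.
By~\eqref{eq:beta} and~\eqref{eq:error}, both estimates in the statement hold as
soon as $\rho$ is small enough in terms of $d$, $r$ and $\eta$.
\end{proof}

\subsection{Proof of Theorem E}
We use the Diskant inequality in the following form.

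\begin{theo}[{\cite[Theorem~F]{BFJ}}]\label{thm:diskant}
Let $x,\alpha\in N^1(X)$ be big and nef, with $(\alpha^n)=1$. Let $s$ be the
largest real number such that $x-s\alpha$ is pseudo-effective. Then
\begin{equation*}
\left((x^{n-1}\cdot\alpha)^{\frac1{n-1}}-s\right)^n
\le(x^{n-1}\cdot\alpha)^{\frac n{n-1}}-(x^n).
\end{equation*}
\end{theo}

\begin{proof}[Proof of Theorem~E]
We start with the lower bound. Let $\kappa>\kappa(Q,T)$ and
$R=B_n\kappa\log m$. The form $-wT$ is $\kappa$-dominated by $wQ$, so
Proposition~\ref{prop:pow} applies to $F_w$, with total weight $w\tr Q/R^2$. For
small $w$, Proposition~\ref{prop:real} realizes $F_w$ on the cone
$\{|\tau|\le t_0\ell/R\}$, on a blow-up of $\PP^n$.

For the upper bound, identify $W$ with $\R^d$. Suppose that $F_w$ is realized on
$\{|\tau|\le r\ell\}$ by $\Lambda_w:\R\times W\to N^1(X_w)$, for a sequence
$w\to0$. After resolving singularities, $X_w$ is smooth. Set
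$\alpha_w=\Lambda_w(1,0)$ and $\sigma_w(t)=\Lambda_w(0,t)$. Then
$(\alpha_w^n)=1$ and $(\alpha_w^{n-1}\cdot\sigma_w(t))=0$, while
\begin{equation}\label{eq:QT}
\begin{gathered}
-(\alpha_w^{n-2}\cdot\sigma_w(t)^2)=wQ(t),\\
-(\alpha_w^{n-3}\cdot\sigma_w(s)\cdot\sigma_w(t)^2)=wT(s,t,t).
\end{gathered}
\end{equation}
The classes $x=\alpha_w\pm r\sigma_w(e_i)$ are nef, and both $(x^n)$ and
$(x^{n-1}\cdot\alpha_w)$ tend to $1$. By Theorem~\ref{thm:diskant}, there are
positive numbers $\rho_w\to0$ such that the classes
$\rho_w\alpha_w\pm\sigma_w(e_i)$ are big.

Fix $r'<r$. For each $w$, add a very small ample class to $\alpha_w$, subtract
from $\sigma_w(t)$ the multiple of the new class $\alpha_w$ that restores the
relation $(\alpha_w^{n-1}\cdot\sigma_w(t))=0$, and rescale everything so that
$(\alpha_w^n)=1$. If the perturbation is small enough, then
$\alpha_w+\sigma_w(t)$ is nef for $|t|\le r'$, the classes
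$\rho_w\alpha_w\pm\sigma_w(e_i)$ remain big, and~\eqref{eq:QT} holds up to
$o(w)$.

Let $\mathcal K$ be the convex cone generated by the pairs
$(\varphi\otimes\psi^2,\psi^2)$ with $|\varphi|\le1/r'$ and $|\psi|=1$. As
before it is closed. It contains $(0,Q')$ for every $Q'\ge0$, and is invariant
under a change of sign of the first component. Apply Theorem~\ref{thm:cubic}
with $\eta\to0$ as $w\to0$, and divide by $w$. This shows that $(T,Q)$ is a
limit of elements of $\mathcal K$, and so belongs to $\mathcal K$. Thus
$\kappa(Q,T)\le1/r'$, and we let $r'\to r$.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

\subsection{A cubic form}
Let $T$ be a symmetric trilinear form on $\R^d$. We write
$\|T\|_{\mathrm{op}}$ for its maximum on triples of unit vectors, and set
$\|T\|_2^2=\sum T(e_i,e_j,e_k)^2$. The first assertion below is a standard fact
about random tensors.

\begin{lem}\label{lem:random}
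There is an absolute constant $c_0>0$ such that, for every $d$, there is a
symmetric trilinear form $T$ on $\R^d$ with $\|T\|_{\mathrm{op}}\le1$ and
$\|T\|_2^2\ge c_0d^2$. For such a form, $\kappa(|\cdot|^2,T)\ge c_0d$.
\end{lem}

\begin{proof}
Let $G$ be a $d\times d\times d$ array of independent random signs, and $G'$ its
symmetrization. For unit vectors $x,y,z$, the probability that $|G(x,y,z)|>u$ is
at most $2e^{-u^2/2}$. The sphere has a $\frac16$-net with at most $13^d$
points, and the maximum of $|G|$ on unit vectors is at most twice its maximum on
the net. Hence $\|G'\|_{\mathrm{op}}\le A\sqrt d$ with probability greater than
$11/12$, for an absolute constant $A$. On the other hand $\|G'\|_2^2\le d^3$,
and the expectation of $\|G'\|_2^2$ is $\binom{d+2}3\ge d^3/6$. So
$\|G'\|_2^2\ge d^3/12$ with probability at least $1/12$. Take
$T=G'/(A\sqrt d)$ for an outcome where both events occur.

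If $T=\sum\varphi_k\otimes\psi_k\otimes\psi_k$ with $|\varphi_k|\le\kappa$ and
$\sum\psi_k^2\le|\cdot|^2$, then
\begin{equation*}
c_0d^2\le\|T\|_2^2=\sum_kT(\varphi_k,\psi_k,\psi_k)
\le\kappa\sum_k|\psi_k|^2\le\kappa d.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem D}
Since $r\le1$, we may enlarge $A_n$ and assume that $m$ is large.

\smallskip
\emph{Round cones.} Let $C=\{|\tau|\le\ell\}\subset\R\times\R^d$ and $a=(1,0)$.
Take $T$ as in Lemma~\ref{lem:random}, and let $F_w$ be the form attached to the
pair $(|\cdot|^2,T/n)$. We check that $F_w$ is Lorentzian on $C$ for small $w$.
On $n$-tuples of vectors $z_i=(1,u_i)$ with $|u_i|\le1$, it takes the value
$1-O(w)>0$. For $x=(0,\tau)$ with $\tau\ne0$, we have
\begin{equation*}
F_w(x,x,z_1,\dots,z_{n-2})
=-w\Big(|\tau|^2+\frac1n\sum_{i=1}^{n-2}T(u_i,\tau,\tau)\Big)<0.
\end{equation*}
Thus $F_w(\cdot,\cdot,z_1,\dots,z_{n-2})$ has signature $(1,d)$, and the required
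inequality is the reverse Cauchy-Schwarz inequality.

By Theorem~E and Lemma~\ref{lem:random}, we can fix $w$ so small that $F:=F_w$
is not realizable on the cone
\begin{equation}\label{eq:round}
\left\{|\tau|\le\frac{2n}{c_0d}\,\ell\right\}.
\end{equation}
As $C(a,r)$ contains $\{|\tau|\le r\ell\}$, taking $d=m-1$ proves (i).

\smallskip
\emph{Simplicial cones.} Now take $d=\lfloor m/4\rfloor$. By Kashin's
theorem~\cite{Kas}, there are an absolute constant $c_1>0$ and two orthonormal
bases $u_1,\dots,u_d$ and $u_{d+1},\dots,u_{2d}$ of $\R^d$ such that
\begin{equation*}
\sum_{i=1}^{2d}|\langle u_i,y\rangle|\ge c_1\sqrt d\,|y|
\quad\text{for all }y\in\R^d.
\end{equation*}
Equivalently, the sums $\sum_{i\le2d}t_iu_i$ with $|t_i|\le1$ cover the ball of
radius $c_1\sqrt d$. Set $u_{2d+i}=-u_i$ for $i\le2d$, and $u_i=0$ for
$4d<i\le m$. The surjection
\begin{equation*}
p:\R^m\to\R\times\R^d,\qquad p(x)=\frac1m\sum_ix_i(1,u_i),
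\end{equation*}
maps the orthant $C'$ into $C$, and maps $a'=(1,\dots,1)$ to $a$. Hence
$F':=F\circ p$ is Lorentzian on $C'$. The image of $C'(a',r)$ contains the cone
$\{|\tau|\le2c_1r\sqrt d\,\ell/m\}$. It therefore contains~\eqref{eq:round} when
$r\ge A_n/\sqrt m$ and $A_n$ is large enough.

Suppose that $\Lambda$ realizes $F'$ on $C'(a',r)$ for such an $r$. For small
$v\in\ker p$, the classes $\Lambda(a')$ and $\Lambda(a'+v)$ are nef, and all
their mixed intersection numbers equal $1$. In particular they are big.
By~\cite[Theorem~D]{BFJ}, recalled in the introduction, they are proportional,
and hence equal. Thus $\Lambda$ vanishes on $\ker p$. The induced map on
$\R\times\R^d$ realizes $F$ on the cone~\eqref{eq:round}, which is a
contradiction. This proves (ii). \qed

\end{document}
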